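\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\GV}{\mathrm{GV}}
\DeclareMathOperator{\Aut}{Aut}

\title{Matching lower bounds for nonbinary constant-weight and
constant-composition codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gilbert--Varshamov and code--anticode bounds on the rate of nonbinary
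codes of relative weight $\omega$ differ by a term of order $\omega$.
We determine this term. For every alphabet, composition and distance, we
give a water-filling formula for the constant-composition rate with error
$O(\omega^{11/10})$, where the constant is absolute. The error also tends
to zero at fixed weight when rare symbols have total frequency at least
the relative distance. For constant-weight codes the formula has three
explicit branches. The lower bound comes from a transport inequality
between Hamming spaces over different alphabets.

We then prove an expurgated constant-composition bound using sections of
random ruled surfaces. It shows that the asymptotic Gilbert--Varshamov
bound for unrestricted codes is exceeded over every alphabet with at least
$41$ symbols. The smallest size known before was $42$.

Finally, we transport upper bounds in the opposite direction. If the
binary Gilbert--Varshamov bound is tight, then algebraic-geometric codes
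have an optimal gap to the Singleton bound up to a logarithmic factor.
Up to the same factor, number fields then obey a bound on primes of given
norm that is known under the generalized Riemann hypothesis.
\end{abstract}

\section{Introduction}

Let $\A=\{0,1,\dots,q-1\}$, where $q\geq2$. The \emph{composition} of a
word in $\A^n$ is the vector $\bm w=(w_a)_{a\in\A}$ counting the
occurrences of each symbol, and its \emph{weight} is $n-w_0$. We write
$A_q(n,d)$ for the largest number of words with pairwise Hamming distances
at least $d$. We write $A_q(n,d,w)$ or $A_q(n,d;\bm w)$ when the weight or
the composition is prescribed.

All logarithms are natural, since several alphabets will occur at once.
For a rational probability vector $p$ on $\A$, put
\[
 R_q(\delta;p):=\limsup_{n\to\infty}\frac1n\ln A_q(n,\lceil\delta n\rceil;np),
\]
where $n$ runs over the integers for which $np$ is integral. The
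unrestricted rate $R_q^{\unr}(\delta)$ and the constant-weight rate
$R_q(\delta,\omega)$, for rational $\omega$, are defined in the same way.
We denote entropy by $H$, and set $h(x):=H(x,1-x)$ and
$h_q(x):=h(x)+x\ln(q-1)$. The Gilbert--Varshamov (GV) bound is
$R_q^{\unr}(\delta)\geq R_q^{\GV}(\delta):=\ln q-h_q(\delta)$ for
$\delta\leq1-1/q$.

Upper bounds on these rates have recently improved in the binary
case~\cite{OpenAI,Salmon}. For arbitrary compositions, Akhiiarov,
Boyvalenkov, Cherkashin and Raigorodskii~\cite{ABCR} determined the cost of
transporting a bound from one composition to another, and combined the
known bounds into envelopes; see also~\cite{ABCR2}. We ask how close such
bounds are to the true rate. For bounded weight, Johnson-type bounds are
asymptotically attained by R\"odl's theorem~\cite{Rodl} and, for nonbinary
codes of odd distance, by Liu and Shangguan~\cite{LS}. These results do not
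apply to weights proportional to $n$. For such weights, Ericson and
Zinoviev~\cite{EZ} exceeded the binary constant-weight GV bound by
concatenation with the codes of Tsfasman, Vl\u{a}du\c{t} and
Zink~\cite{TVZ}, but a gap of order $\omega$ remains.

We first prove a transport inequality from codes over a large alphabet to
codes of arbitrary composition (Theorem~\ref{thm:transport}). Its
asymptotic form matches a code--anticode bound. This gives our main
result, a formula for $R_q(\delta;p)$ with an error bound uniform in all
parameters (Theorem~\ref{thm:main}). In the constant-weight case
(Corollary~\ref{cor:profile}), for $0<\delta<2\omega$ it reads
\begin{equation}\label{eq:profile}
 R_q(\delta,\omega)=O(\omega^{11/10})+
 \begin{cases}
 h_q(\omega)-h_q(\delta/2),
   &\delta\leq\frac2{q-1},\\[1mm]
 h(\omega)+(\omega-\delta)\ln(q-1)-\frac1{q-1},
   &\frac2{q-1}\leq\delta\leq\omega+\frac1{q-1},\\[1mm]
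 h(\omega)-h(\delta-\omega),
   &\delta\geq\omega+\frac1{q-1}.
 \end{cases}
\end{equation}
The constant does not depend on $q$. For example,
\[
 R_3(\omega,\omega)=\frac\omega2\ln\frac1\omega+\frac\omega2+O(\omega^{11/10}),
\]
whereas the coefficient of $\omega$ in the GV bound is at most
$\frac12-\ln2=-0.193\ldots$.

Our second result concerns unrestricted codes. The GV bound was exceeded
for $q=49$ in~\cite{TVZ}, for $q=46$ by Zinoviev and Litsyn~\cite{ZL}, and
for $q=42$ by Cohen and Manket~\cite{CM}. We prove a general
constant-composition bound (Theorem~\ref{thm:ruled}) which exceeds it for
every $q\geq41$ (Theorem~\ref{thm:41}). We know~\cite{CM} only through its
quotation in~\cite{YZ}, so our method may overlap with theirs.

These results do not determine the rate exactly at fixed parameters, and
they do not improve the bounds for unrestricted binary codes. Our third
result (Theorem~\ref{thm:barrier}) gives a reason for the difficulty of
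the latter problem. Any improvement of the leading coefficient in the
binary Hamming bound at small distances would give a power saving in the
count of prime ideals of given norm in number fields.

Section~\ref{sec:tools} contains the finite inequalities, and
Section~\ref{sec:asymptotic} derives the formula for the rate.
Section~\ref{sec:ruled} proves the expurgated bound.
Section~\ref{sec:barrier} treats the consequences of binary upper bounds.
The computation for $q\geq41$ is in Section~\ref{sec:numerics}.

\section{Main tools}\label{sec:tools}

Permutation transport~\cite{ABCR} applies a random isometry to a code and
keeps the words that land in a prescribed type class. We use the same
averaging with a map that changes both the alphabet and the length.

Let $x,y$ be words of weight $w$. Let $\alpha(x,y)$ count the positions
where both are nonzero, and let $\beta(x,y)$ count the positions where
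they are nonzero and equal. Then
\begin{equation}\label{eq:distance}
 d_H(x,y)=2w-\alpha(x,y)-\beta(x,y).
\end{equation}
For $q=2$ the two counts coincide. For $q\geq3$ an outer code has to
control their sum. We arrange this by describing each nonzero entry with
two outer coordinates, the first of which depends only on its position.

\begin{theorem}[Two-coordinate transport inequality]\label{thm:transport}
Let $Q\geq2$ and $b,L\geq1$ be integers, and put $n=bL$. Let $\bm w$ be a
composition of $n$ with weight $w\leq L$. Choose $r_a\in[0,1]$ for
$a\neq0$, put $S=\sum_{a\neq0}r_a$, and assume that
\begin{equation}\label{eq:capacity}
 0<S\leq Q,\qquad b\leq Q\bigl\lfloor Q/\lceil S\rceil\bigr\rfloor.
\end{equation}
Then, for $1\leq d\leq2w$,
\begin{multline}\label{eq:transport}
 A_q(n,d;\bm w)\geq\binom{L}{L-w,w_1,\dots,w_{q-1}}
 \Bigl(1-\frac{bS}{Q^2}\Bigr)^{L-w}
 \prod_{a\neq0}\Bigl(\frac{br_a}{Q^2}\Bigr)^{w_a}\\
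 \times A_Q(2L,2L-2w+d).
\end{multline}
\end{theorem}

\begin{proof}
Partition $[0,S)$ into half-open intervals of lengths $r_a$. Let $\xi$ be
uniform on $[0,1)$, and let $T$ be the set of symbols whose intervals meet
$\xi+\mathbb Z$. Then $\Pr\{a\in T\}=r_a$ and $|T|\leq\lceil S\rceil$.
Take independent copies $T_1,\dots,T_n$ of $T$.

Split the $n$ positions into $L$ blocks of size $b$, and give each block a
$Q\times Q$ table. By~\eqref{eq:capacity}, we can reserve for each position
$i$ of the block $\lceil S\rceil$ cells lying in one row, with disjoint
sets of cells for different positions. Write the labels $(i,a)$,
$a\in T_i$, in distinct cells reserved for $i$. All other cells are blank.

Regard $u\in\mathbb Z_Q^{2L}$ as a choice of a row and a column in each
table, and define $\phi(u)\in\A^n$ block by block. If the chosen cell has
label $(i,a)$, put $a$ in position $i$ and zeros in the rest of the block.
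If it is blank, fill the block with zeros.

Each block of $\phi(u)$ has at most one nonzero entry. If $\phi(u)$ and
$\phi(v)$ are both nonzero in position $i$, then $u$ and $v$ choose the
same row of the corresponding table. If these entries are also equal, they
choose the same column too. Thus, when both images have weight $w$,
\eqref{eq:distance} gives
\[
 d_H(\phi(u),\phi(v))\geq2w-\bigl(2L-d_H(u,v)\bigr).
\]

Let $C\subseteq\mathbb Z_Q^{2L}$ be a largest code of minimum distance at
least $2L-2w+d$, and translate it by a uniformly random vector. The images
of composition $\bm w$ have pairwise distances at least $d$; in particular,
they are distinct. For a fixed codeword, the blocks of its image are
independent, and each contains the symbol $a\neq0$ with probability
$br_a/Q^2$. The expected number of images of composition $\bm w$ is
therefore the right-hand side of~\eqref{eq:transport}.
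\end{proof}

\subsection{Binary concatenation revisited}

The concatenation of Kautz and Singleton~\cite{KS}, used in~\cite{EZ}, has
one outer coordinate per block and no blank symbols. At the other extreme,
all outer symbols but one can be left blank. This gives the following
inequality; Xing and Ling~\cite{XL} obtain related bounds from curves.

\begin{lemma}[Zero patterns]\label{lem:zero}
For $1\leq t\leq w\leq n$,
\[
 A_2(n,2t,w)\geq\binom nwQ^{-w}\Bigl(1-\frac1Q\Bigr)^{n-w}A_Q(n,n-w+t).
\]
\end{lemma}

\begin{proof}
Translate a largest $Q$-ary code at random, and keep the words with exactly
$w$ zeros. Any two of their zero sets meet in at most $w-t$ positions. The
expected number of words kept is the right-hand side.
\end{proof}

\subsection{Code--anticode averaging}

The upper bound uses anticodes in which some symbols move freely and
others are permuted within a fixed set of positions. The extreme cases
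$k=0$ and $k=m$ below occur in~\cite[Section~5.8]{ABCR}.

\begin{lemma}[Mixed anticodes]\label{lem:anticode}
Let $0\leq m_a\leq w_a$ for $a\neq0$, $m=\sum_{a\neq0}m_a$, and
$0\leq k\leq m$ be integers with $m+k<d$. Then
\[
 A_q(n,d;\bm w)\binom{w_0+k}{k}\binom{m}{m_1,\dots,m_{q-1}}
 \leq\binom n{\bm w}.
\]
\end{lemma}

\begin{proof}
Fix the positions of $w_a-m_a$ copies of each $a\neq0$, and fix a set $Y$
of $m-k$ further positions. Choose any $k$ of the remaining $w_0+k$
positions. Arrange the other $m$ nonzero symbols arbitrarily on these
positions and on $Y$. The number of words so obtained is the product of
the two coefficients on the left. Any two of them differ in at most
$(m-k)+2k<d$ positions. Hence every coordinate permutation of this set
meets a code of distance $d$ at most once. Averaging over the permutations
proves the inequality.
\end{proof}

\section{Asymptotic rates from Theorem~\ref{thm:transport}}
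\label{sec:asymptotic}

In this section we choose the parameters so that the exponents in
Theorem~\ref{thm:transport} and Lemma~\ref{lem:anticode} agree up to a
small error.

\subsection{Curves and primes}

We use the following published results. Put $\gamma_Q:=1/(\sqrt Q-1)$.

\paragraph{Optimal curves.}
For every square prime power $Q$ there is a sequence of smooth projective
geometrically irreducible curves over $\F_Q$, with genus $g\to\infty$ and
$N$ rational points, such that $g/N\to\gamma_Q$~\cite{TVZ,GS}. Goppa's
codes on these curves give
\begin{equation}\label{eq:goppa}
 A_Q(n,d)\geq Q^{n-d+1-g}\qquad(1\leq d\leq n\leq N).
\end{equation}
Along any such sequence, the number of places of each fixed degree
$k\geq2$ is $o(N)$. Moreover, the number $J$ of divisor classes of degree
zero satisfies
\begin{equation}\label{eq:class}
 \frac{\ln J}N\longrightarrow\gamma_Q\ln Q+\ln\frac Q{Q-1};
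\end{equation}
see~\cite{Tsfasman} for these two facts.

\paragraph{Primes in short intervals.}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a
prime~\cite{BHP}.

\subsection{The rate at an arbitrary composition}

Let $p$ be a rational composition with $\omega:=1-p_0>0$. Sums over $a$
below run over the symbols $a\neq0$ with $p_a>0$. For $0<\theta\leq\omega$,
put
\begin{equation}\label{eq:water}
 m_a:=\min\{p_a,\theta\},\quad M:=\sum_am_a,\quad
 z:=\min\Bigl\{M,\frac\theta M\Bigr\},\quad
 \Lambda:=\max\Bigl\{\frac1{\sqrt\theta},\frac M\theta\Bigr\}.
\end{equation}
The quantity $M+z$ is continuous in $\theta$. It tends to $0$ as
$\theta\to0$ and equals $2\omega$ at $\theta=\omega$. Thus, for
$0<\delta<2\omega$, we may choose a level $\theta$ with $M+z=\delta$.
Define
\[
 \Phi(\delta;p):=\sum_am_a\ln\frac M{m_a}+z\ln\frac ez.
\]

\begin{theorem}[Constant-composition rate]\label{thm:main}
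There is an absolute constant $C$ such that, for all $q$, $p$ and
$0<\delta<2\omega$,
\begin{equation}\label{eq:main}
 -C\omega\Lambda^{-1/5}
 \leq R_q(\delta;p)-\bigl(H(p)-\Phi(\delta;p)\bigr)
 \leq\frac{2\omega\ln(e\Lambda)}\Lambda.
\end{equation}
In particular, $R_q(\delta;p)=H(p)-\Phi(\delta;p)+O(\omega^{11/10})$. If
the nonzero symbols of frequency at most $\varepsilon$ have total
frequency at least $\delta$, the error is $O(\omega\varepsilon^{1/10})$.
\end{theorem}

\begin{proof}
We first rewrite $\Phi$. Put $r_a:=m_a/\theta\in(0,1]$ and
$S:=\sum_ar_a=M/\theta$. Either some $r_a$ equals $1$, or
$M=\omega\geq\theta$. Hence $1\leq S\leq\Lambda$. If $M^2\leq\theta$, then
$z=M$ and $\Lambda=\theta^{-1/2}$. Otherwise $z=1/S$ and $\Lambda=S$. In
both cases
\begin{equation}\label{eq:slack}
 S=z\Lambda^2,\qquad z\leq\min\{\omega,1/\Lambda\},\qquad
 (M-z)\ln(z\Lambda)=0.
\end{equation}
Also $m_a\ln r_a=p_a\ln r_a$, because $m_a=p_a$ whenever $r_a<1$.
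Consequently,
\begin{equation}\label{eq:dual}
 \Phi=M\ln S-\sum_ap_a\ln r_a+z\ln\frac ez
 =\delta\ln\Lambda+z-\sum_ap_a\ln r_a.
\end{equation}

For the upper bound, apply Lemma~\ref{lem:anticode} with the integers
$\lfloor m_an\rfloor$ and $k=\lfloor zn\rfloor-q$. The exponent of
$\binom{w_0+k}k$ is $\int_0^z\ln((p_0+t)/t)\,dt$, while
$z\ln(e/z)=\int_0^z\ln(1/t)\,dt$. Thus
\[
 R_q(\delta;p)\leq H(p)-\Phi+\int_0^z\ln\frac1{p_0+t}\,dt.
\]
If $\omega\leq1/2$, the integral is at most $2\omega z\leq2\omega/\Lambda$.
If $\omega>1/2$, it is at most $z\ln(e/z)\leq\ln(e\Lambda)/\Lambda$. This
proves the right inequality in~\eqref{eq:main}.

For the lower bound, let $\Lambda_0\geq256$ be a sufficiently large
absolute constant. By~\eqref{eq:dual} and
$r_a/p_a\leq1/\theta\leq\Lambda^2$,
\[
 H(p)-\Phi\leq-p_0\ln p_0+\sum_ap_a\ln\frac{r_a}{p_a}
 \leq\omega(1+2\ln\Lambda).
\]
For $\Lambda<\Lambda_0$ the claim therefore follows from $R_q\geq0$, once
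$C$ is large enough.

Suppose that $\Lambda\geq\Lambda_0$. There is a prime between
$\sqrt\Lambda$ and $\sqrt\Lambda+2\Lambda^{0.2625}$. Its square $Q$
satisfies
\[
 0\leq\ln(Q/\Lambda)\leq4\Lambda^{-0.2375}\leq\Lambda^{-1/5}.
\]
Take $b:=\max\{1,\lfloor\Lambda^{-1/4}/\omega\rfloor\}$. Then
$b\omega\leq1$ and $1/b\leq2\omega\Lambda^{1/4}$.
Condition~\eqref{eq:capacity} holds. This is clear for $b=1$, and for
$b>1$ it follows from
\[
 Q\Bigl\lfloor\frac Q{\lceil S\rceil}\Bigr\rfloor
 \geq\frac{Q^2}{4S}\geq\frac1{4z}\geq\frac1{4\omega}\geq b.
\]

For each curve in an optimal sequence over $\F_Q$, let $L$ be the largest
integer such that $2L\leq N$ and $bLp$ is integral. Then $2L=N-O(1)$.
Combine~\eqref{eq:transport} and~\eqref{eq:goppa}, with $n=bL$ and
$d=\lceil\delta n\rceil$. Write $z':=S/Q^2\leq z$ and
$\psi(b):=-b^{-1}(1-b\omega)\ln(1-b\omega)$. Stirling's formula gives
\begin{multline*}
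 R_q(\delta;p)\geq\sum_ap_a\ln\frac{r_a}{p_aQ^2}+\psi(b)
 +\frac{1-b\omega}b\ln(1-bz')\\
 +(2\omega-\delta)\ln Q-\frac{2\gamma_Q\ln Q}b.
\end{multline*}
Here $bz'<1$ and $z'\leq\omega$, so the third term is at least
$-(1-b\omega)z'/(1-bz')\geq-z$. Since
$H(p)=\psi(1)-\sum_ap_a\ln p_a$, equation~\eqref{eq:dual} yields
\[
 R_q(\delta;p)\geq H(p)-\Phi-\bigl(\psi(1)-\psi(b)\bigr)
 -\delta\ln\frac Q\Lambda-\frac{2\gamma_Q\ln Q}b.
\]
The first error term vanishes if $b=1$. If $b>1$, the inequalities
$x-x^2\leq-(1-x)\ln(1-x)\leq x$ bound it by
$b\omega^2\leq\omega\Lambda^{-1/4}$. The second is at most
$2\omega\Lambda^{-1/5}$, and the third is
$O(\omega\Lambda^{-1/4}\ln\Lambda)$. This proves~\eqref{eq:main}.

Both sides of~\eqref{eq:main} are $O(\omega\theta^{1/10})$, and
$\theta\leq\omega$. Under the last hypothesis of the theorem,
$\theta\geq\varepsilon$ would imply $M\geq\delta=M+z$, which is
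impossible. Hence $\theta<\varepsilon$.
\end{proof}

For small weight, the formula is the cost of a single permutation
transport.

\begin{corollary}[Asymptotic exactness of transport]\label{cor:exact}
Let $\omega\leq1/q$ and $0<\delta<2\omega$. Choose $\theta$ so that the
numbers $m_a=\min\{p_a,\theta\}$ sum to $\delta/2$, and put
$p'=(1-\delta/2,m_1,\dots,m_{q-1})$. Then
\[
 R_q(\delta;p)=H(p)-H(p')+O(\omega^{11/10}).
\]
\end{corollary}

\begin{proof}
We have $M^2\leq\omega(q-1)\theta\leq\theta$, so $z=M=\delta/2$. Therefore
$\Phi=M-\sum_am_a\ln m_a=H(p')+O(\omega^2)$.
\end{proof}

Here $p'$ majorizes $p$, so $H(p)-H(p')$ is the transport cost from $p$ to
$p'$ computed in~\cite{ABCR}. Also $R_q(\delta;p')=0$, since the words of
such a code have disjoint supports. Thus transporting this trivial bound
already gives the true rate to within $O(\omega^{11/10})$.

\subsection{The rate on constant-weight layers}

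\begin{corollary}[Constant-weight profile]\label{cor:profile}
Formula~\eqref{eq:profile} holds for all $q\geq2$ and $0<\delta<2\omega$,
with an absolute implied constant.
\end{corollary}

\begin{proof}
By~\cite[Proposition~4.2]{ABCR}, $R_q(\delta,\omega)=R_q(\delta;p)$ for
the composition with $p_a=\omega/(q-1)$, $a\neq0$. All the $m_a$ are
equal, so
\[
 \Phi=(\delta-z)\ln(q-1)+z\ln(e/z).
\]
For $\theta\leq\omega/(q-1)$ we have $M=(q-1)\theta$ and
$z=\min\{M,1/(q-1)\}$. For larger $\theta$ we have $M=\omega$. Solving
$M+z=\delta$ gives $z=\delta/2$, $z=1/(q-1)$ and $z=\delta-\omega$ on the
three branches, respectively. On the first and third branches we also use
$z\ln(e/z)=h(z)+O(\omega^2)$.
\end{proof}

For comparison, a ball of radius $2t$ in the layer of weight $w$ contains
at least $\binom wt\binom{n-w}t(q-1)^t$ words. On the first branch, the
constant-weight GV bound is therefore smaller than the true rate by at
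least $\omega h(\delta/(2\omega))-O(\omega^{11/10})$.

\begin{remark}
Fix $\omega$ and let $q\to\infty$. For $\delta\leq\omega$,
Theorem~\ref{thm:main} determines $R_q(\delta,\omega)$ up to $o(1)$. For
$\delta>\omega$ the problem reduces to the binary one: with
$\varepsilon=\ln4/\ln(q-1)$,
\[
 R_2\bigl(2(\delta-\omega+\varepsilon),\omega\bigr)
 \leq R_q(\delta,\omega)\leq R_2\bigl(2(\delta-\omega),\omega\bigr).
\]
The upper bound follows from~\eqref{eq:distance} by passing to supports.
For the lower bound, choose greedily $2^n$ words over the nonzero symbols
with at most $\varepsilon n$ pairwise agreements. Restrict a different one
of them to each support of a binary code, and apply~\eqref{eq:distance}.
\end{remark}

\section{Expurgation on ruled surfaces}\label{sec:ruled}

For a fixed alphabet and a balanced composition, the error in
Theorem~\ref{thm:main} is too large for a comparison with the GV bound.
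Here we use instead Elkies's codes~\cite{Elkies}, whose symbols lie on the
projective line. Vl\u{a}du\c{t}~\cite{Vladut} and Xing~\cite{Xing} improved
Goppa's codes by averaging over line bundles. We average over bundles of
rank two, as in the Siegel--Rogers mean value method for lattices, and we
allow several points of the line to represent the same symbol.

\subsection{Two mean values}

Let $X$ be a curve of genus $g$ over $\F_Q$ with class number $J$. For a
place $P$, put $|P|:=Q^{\deg P}$, and let
$\zeta_X(s):=\prod_P(1-|P|^{-s})^{-1}$. Sums over $\cE$ run over the
isomorphism classes of rank-two vector bundles on $X$ with trivial
determinant. Siegel's mass formula~\cite{HN,DR} states that
\begin{equation}\label{eq:mass}
 \sum_{\cE}\frac1{|\Aut\cE|}=\frac{Q^{3(g-1)}\zeta_X(2)}{Q-1}.
\end{equation}

Fix an even integer $t>0$. Let $V(\cE)$ be the set of line subbundles of
$\cE$ of degree $-t/2$; these are sections of the ruled surface
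$\mathbb P(\cE)$. For distinct $x,y\in V(\cE)$, the determinant of
$x\oplus y\to\cE$ vanishes on an effective divisor $G(x,y)$ of degree $t$.
Its support consists of the places where the fibers of $x$ and $y$
coincide. For an effective divisor $G=\sum_Pj_PP$, put
\[
 \varphi(G):=\prod_{P:\,j_P>0}(|P|-1)|P|^{j_P-1}.
\]

\begin{lemma}\label{lem:means}
For every effective divisor $G$ of degree $t$,
\[
 \sum_{\cE}\frac{|V(\cE)|}{|\Aut\cE|}=\frac{JQ^{t+g-1}}{(Q-1)^2},\qquad
 \sum_{\cE}\frac{|\{(x,y):G(x,y)=G\}|}{|\Aut\cE|}
 =\frac{J\varphi(G)}{(Q-1)^2}.
\]
\end{lemma}

\begin{proof}
By the orbit--stabilizer formula, the sums count isomorphism classes of
pairs $(\cE,x)$ and triples $(\cE,x,y)$, each weighted by the reciprocal of
the order of its automorphism group. There are $J$ choices for the
isomorphism class $\cL$ of $x$. Fix one of them.

For pairs, $\cE/x\cong\cL^{-1}$. The isomorphism classes are the orbits of
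$(\F_Q^\times)^2$ on $\operatorname{Ext}^1(\cL^{-1},\cL)=H^1(X,\cL^2)$.
Since $H^0(X,\cL^2)=0$, the automorphism groups are the stabilizers. By
Riemann--Roch, $|H^1(X,\cL^2)|=Q^{t+g-1}$. This gives the first formula.

For triples, $y\cong\cM:=\cL^{-1}(-G)$, and
\[
 \cL\oplus\cM\subseteq\cE\subseteq(\cE/y)\oplus(\cE/x)
 =\cL(G)\oplus\cM(G).
\]
The quotient $\cE/(\cL\oplus\cM)$ is the graph of an isomorphism
$\cL(G)/\cL\to\cM(G)/\cM$. Conversely, each such isomorphism defines a
triple with trivial determinant and divisor $G$. Both sheaves are
isomorphic to $\cO_X/\cO_X(-G)$, so there are $\varphi(G)$ isomorphisms.
The isomorphism classes and automorphism groups of the triples are the
orbits and stabilizers of $\Aut\cL\times\Aut\cM=(\F_Q^\times)^2$ on this
set. This gives the second formula.
\end{proof}

\subsection{The expurgated bound}

Let $\B$ be a set of $Q+1$ elements, let $\mu$ be a rational probability
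vector on $\B$, and let $\ell:\B\to\A$ be any map. Denote the image of
$\mu$ under $\ell$ by $p$. We write $\|\cdot\|$ for the Euclidean norm.

\begin{theorem}[Ruled-surface bound]\label{thm:ruled}
Let $Q$ be a square prime power, $0<\delta<1$, and $\tau,\beta,s>0$. Put
\[
 \kappa:=\frac{Q-1}{Q^{1+s}-1},\qquad
 Z_0:=1+(e^\beta-1)\|p\|^2,\qquad
 Z:=Z_0-e^\beta(1-\kappa)\|\mu\|^2.
\]
Then $R_q(\delta;p)\geq\min\{\rho_1,\rho_2\}$, where
\[
 \rho_1:=H(\mu)+(\tau-1-\gamma_Q)\ln Q,\qquad
 \rho_2:=\beta(1-\delta)-s\tau\ln Q-\ln Z.
\]
\end{theorem}

\begin{proof}
Let $X$ run through an optimal sequence of curves. Choose rational points
$P_1,\dots,P_n$, with $n=N-O(1)$ and $n\mu$ integral, and put
$t=2\lceil\tau n/2\rceil$. For each fixed $\sigma>1$,
\begin{equation}\label{eq:euler}
 \prod_{P\notin\{P_1,\dots,P_n\}}(1-|P|^{-\sigma})^{-1}=e^{o(n)}.
\end{equation}
Indeed, the product contains $o(n)$ places of each fixed degree. By Weil's
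bound, there are at most $Q^k+(2g+1)Q^{k/2}$ places of degree $k$. Hence
the degrees above $k_0$ contribute $O(1+nQ^{-k_0/2})$ to the logarithm,
and we let $k_0\to\infty$.

Choose $\cE$ with probability proportional to $1/|\Aut\cE|$. For each $i$,
independently choose a uniformly random bijection from the $Q+1$ lines in
the fiber at $P_i$ to $\B$. Every $x\in V(\cE)$ then gives a word
$c(x)\in\B^n$. Call $x$ \emph{good} if $c(x)$ has composition $n\mu$, and
let $U$ be the number of good subbundles. Each $c(x)$ is uniform, so
\begin{equation}\label{eq:good}
 \EE U=\EE|V(\cE)|\cdot e^{nH(\mu)+o(n)}(Q+1)^{-n}.
\end{equation}
By Lemma~\ref{lem:means}, \eqref{eq:mass}, \eqref{eq:class}
and~\eqref{eq:euler},
\[
 \EE|V(\cE)|=\frac{JQ^{t-2g+2}}{(Q-1)\zeta_X(2)}
 =Q^{t-g}\Bigl(1+\frac1Q\Bigr)^ne^{o(n)}.
\]
Thus $\EE U=e^{n\rho_1+o(n)}$.

Call an ordered pair of distinct good subbundles \emph{bad} if the words
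$\ell(c(x))$ and $\ell(c(y))$ are at distance less than $\delta n$. Let $W$
be the number of bad pairs. For good $x$ we have
$\prod_i\mu(c_i(x))=e^{-nH(\mu)}$. The indicator that $(x,y)$ is bad is
therefore at most
\[
 e^{n(2H(\mu)-\beta(1-\delta))}
 \prod_{i=1}^n\mu(c_i(x))\,\mu(c_i(y))\,
 e^{\beta\mathbf1\{\ell(c_i(x))=\ell(c_i(y))\}}.
\]
Given $\cE,x,y$, the $n$ factors are independent. The pair
$(c_i(x),c_i(y))$ is uniform among equal pairs if $P_i$ lies in the support
of $G(x,y)$, and among unequal pairs otherwise. The expectation $f_i(G)$ of
the $i$th factor, where $G=G(x,y)$, is accordingly
\[
 f^{=}:=\frac{e^\beta\|\mu\|^2}{Q+1}\qquad\text{or}\qquad
 f^{\neq}:=\frac{Z_0-e^\beta\|\mu\|^2}{Q(Q+1)}.
\]
Lemma~\ref{lem:means} now gives
\begin{equation}\label{eq:bad}
 \frac{\EE W}{\EE|V(\cE)|}\leq
 e^{n(2H(\mu)-\beta(1-\delta))}Q^{1-t-g}
 \sum_{\deg G=t}\varphi(G)\prod_{i=1}^nf_i(G).
\end{equation}

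Insert the factor $Q^{(2+s)(t-\deg G)}$ and extend the sum to all effective
divisors. It then factors over the places, and
\[
 \sum_{j\geq1}\varphi(jP)|P|^{-(2+s)j}=\frac{1-1/|P|}{|P|^{1+s}-1}.
\]
Each $P_i$ contributes $f^{\neq}+f^{=}\kappa/Q=Z/(Q(Q+1))$. Every other
place contributes at most $(1-|P|^{-1-s})^{-1}$. By~\eqref{eq:euler}, the
sum in~\eqref{eq:bad} is at most
\[
 Q^{(2+s)t}\Bigl(\frac Z{Q(Q+1)}\Bigr)^ne^{o(n)}.
\]
Together with~\eqref{eq:good}, this gives
$\EE W/\EE U\leq e^{n(\rho_1-\rho_2)+o(n)}$.

Keep each good subbundle independently with probability
$\pi=\min\{1,\EE U/(2\EE W)\}$, and delete one member of every remaining
bad pair. The expected number of survivors is at least
\[
 \pi\EE U-\pi^2\EE W\geq\tfrac12\pi\EE U
 \geq e^{n\min\{\rho_1,\rho_2\}-o(n)}.
\]
Their words $\ell(c(x))$ have composition $np$ and pairwise distances at
least $\delta n$.
\end{proof}

\subsection{Relation with the Gilbert--Varshamov bound}

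\begin{corollary}\label{cor:criterion}
Suppose that $p$ is uniform on $\A$, and put
$y:=q\|\mu\|^2Q\ln Q/(Q-1)$. If $0<\delta<1-1/q$ and
\begin{equation}\label{eq:criterion}
 H(\mu)+(1-\delta)y-(1+\gamma_Q)\ln Q>R_q^{\GV}(\delta),
\end{equation}
then $R_q^{\unr}(\delta)>R_q^{\GV}(\delta)$. In particular, this holds on
an open interval around $\delta=(q-1)/(q-1+e^y)$ whenever
\begin{equation}\label{eq:threshold}
 H(\mu)+\ln\frac{q-1+e^y}q>(1+\gamma_Q)\ln Q.
\end{equation}
\end{corollary}

\begin{proof}
Choose $e^\beta=(q-1)(1-\delta)/\delta$. Then
\[
 Z_0=\frac{q-1+e^\beta}q,\qquad \frac{e^\beta}{Z_0}=q(1-\delta),\qquad
 R_q^{\GV}(\delta)=\beta(1-\delta)-\ln Z_0.
\]
As $s\to0$, we have $\kappa=1-sQ\ln Q/(Q-1)+O(s^2)$. Hence
\[
 \rho_2=R_q^{\GV}(\delta)+s\bigl((1-\delta)y-\tau\ln Q\bigr)+O(s^2).
\]
By~\eqref{eq:criterion}, we can take $\tau\ln Q$ slightly below
$(1-\delta)y$ while keeping $\rho_1>R_q^{\GV}(\delta)$. A small $s>0$ then
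gives $\rho_2>R_q^{\GV}(\delta)$ as well. At $\delta=(q-1)/(q-1+e^y)$ we
have $\beta=y$, and~\eqref{eq:criterion} becomes~\eqref{eq:threshold}.
Finally, \eqref{eq:criterion} is an open condition on $\delta$.
\end{proof}

For $q=Q+1$ and uniform $\mu$, the left-hand side of~\eqref{eq:criterion}
exceeds Elkies's bound $\ln(Q+1)-(\delta+\gamma_Q)\ln Q$. We thus improve
on both his bound and the GV bound where they cross, as asked
in~\cite[Section~3.3]{Elkies}.

\section{Transport of binary upper bounds}\label{sec:barrier}

Lemma~\ref{lem:zero} also turns upper bounds for binary codes into upper
bounds over large alphabets. Consider the assertion
\begin{equation}\label{eq:hyp}
 R_2^{\unr}(\delta)\leq\ln2-c\,\delta\ln(1/\delta)
 \qquad\text{for all sufficiently small }\delta>0.
\end{equation}
The Hamming bound gives $c=1/2$, and no larger value is known. Tightness of
the binary GV bound would give $c=1$. For a number field $K$, let
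$\Delta_K$ be its discriminant and $N_Q(K)$ its number of prime ideals of
norm $Q$.

\begin{theorem}\label{thm:barrier}
Suppose that~\eqref{eq:hyp} holds for some $c\in(1/2,1]$. Then, for all
sufficiently large $Q$, the following hold.
\begin{enumerate}
\item For $0<\delta<1$,
\[
 R_Q^{\unr}(\delta)\leq(1-\delta)\ln Q
 -\tfrac16\min\{\delta,1-\delta\}\,Q^{-1/(2c)}.
\]
\item As $K$ runs over all number fields,
\[
 \limsup_{|\Delta_K|\to\infty}\frac{N_Q(K)}{\ln|\Delta_K|}\leq3Q^{1/(2c)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eta=Q^{-1/(2c)}/e$. For large $n$, let $w=\lfloor n/2\rfloor$,
$t=\lceil\eta n/2\rceil$ and $d_n=n-w+t$. Define $\Gamma_n$ by
$A_Q(n,d_n)=Q^{n-d_n}e^{-\Gamma_n}$. Lemma~\ref{lem:zero} gives
\[
 A_2(n,\lceil\eta n\rceil)\geq
 \binom nw\Bigl(1-\frac1Q\Bigr)^{n-w}Q^{-t}e^{-\Gamma_n}.
\]
By~\eqref{eq:hyp}, for large $Q$,
\begin{equation}\label{eq:defect}
 \liminf_{n\to\infty}\frac{\Gamma_n}n
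 \geq c\eta\ln\frac1\eta-\frac\eta2\ln Q-\frac1{2(Q-1)}
 =c\eta-\frac1{2(Q-1)}\geq\frac16Q^{-1/(2c)}.
\end{equation}
The last step uses $c/e>1/6$ and $1/(2c)<1$.

For the first claim, put $d=\lceil\delta n\rceil$ and $m=\min\{d,n-d\}$.
Puncturing $d-d_m$ coordinates and then shortening to length $m$ gives
\[
 A_Q(n,d)\leq Q^{(n-d)-(m-d_m)}A_Q(m,d_m)=Q^{n-d}e^{-\Gamma_m}.
\]
Now apply~\eqref{eq:defect}.

For the second claim we use Lenstra's codes~\cite{Lenstra}. We may assume
that $n=N_Q(K)$ tends to infinity. Put $k=n-d_n$, and define $\rho$ by
$\rho^{[K:\mathbb Q]}=Q^{k+1}$. Let $r_2$ be the number of complex places.
The set of $x\in K\otimes\mathbb R$ of absolute value less than $\rho/2$ at
every archimedean place has volume $Q^{k+1}(\pi/4)^{r_2}$. The ring of
integers has covolume $2^{-r_2}|\Delta_K|^{1/2}$. Some translate of this
set therefore contains at least $Q^{k+1}|\Delta_K|^{-1/2}$ integers of $K$.

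The difference of two such integers has absolute norm less than $Q^{k+1}$,
so it lies in at most $k$ primes of norm $Q$. Reduction modulo the $n$
primes thus gives a code of distance at least $d_n$. Consequently
$\Gamma_n\leq\frac12\ln|\Delta_K|$, and~\eqref{eq:defect} completes the
proof.
\end{proof}

For $c=1$ and square prime powers $Q$, the first claim matches the gap
$\gamma_Q\ln Q$ given by~\eqref{eq:goppa}, up to a factor $O(\ln Q)$ at
fixed $\delta$. In the second claim, the generalized Riemann hypothesis
gives the upper bound $(\sqrt Q-1)/(2\ln Q)$~\cite{Ihara,TV}. The best
unconditional bound known to us has order $Q/\ln Q$~\cite{TV}. Any $c>1/2$
in~\eqref{eq:hyp} would improve it by a power of $Q$.

\section{Numerics}\label{sec:numerics}

It remains to evaluate the criterion~\eqref{eq:threshold}.

\begin{theorem}\label{thm:41}
For every integer $q\geq41$, there is a nonempty open interval of
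$\delta\in(0,1-1/q)$ on which $R_q^{\unr}(\delta)>R_q^{\GV}(\delta)$.
\end{theorem}

\begin{proof}
For $q=41$, take $Q=49$, so that $|\B|=50$. Map $40$ elements of $\B$ to
distinct symbols, and give each of them mass $1/41$. Map the other $10$
elements to the last symbol, and give each of them mass $1/410$. Then $p$
is uniform, and
\[
 H(\mu)=\ln41+\frac{\ln10}{41},\qquad q\|\mu\|^2=\frac{401}{410},\qquad
 e^y=49^{1-31/19680}.
\]
Condition~\eqref{eq:threshold} becomes
\[
 \ln\Bigl(\frac{40}{49}+49^{-31/19680}\Bigr)+\frac{\ln10}{41}
 >\frac{\ln49}6.
\]
We have $40/49>0.8163$ and
$49^{-31/19680}\geq1-\frac{31}{19680}\ln49>0.9938$. The left-hand side thus
exceeds $\ln1.81+0.0561>0.6494$, while the right-hand side is less than
$0.6487$. The interval obtained lies around $\delta\approx0.451$.

For $q\geq42$, let $\mu$ be uniform on $q\leq Q+1$ elements of $\B$ with
distinct images. Then~\eqref{eq:threshold} is equivalent to
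\[
 q>q_0(Q):=1+Q\bigl(Q^{\gamma_Q}-Q^{1/(Q-1)}\bigr).
\]
Table~\ref{tab:q} covers $42\leq q\leq1025$. For $Q=4^j\geq4096$ we have
$Q^{\gamma_Q}<5/4$, so every $q$ with $Q/4+1\leq q\leq Q+1$ is covered.
\end{proof}

\begin{table}[H]
\centering
\begin{tabular}{lcccccc}
\toprule
$Q$ & 49 & 64 & 81 & 121 & 256 & 1024\\
\midrule
$q_0(Q)$, rounded up & 41.6 & 48.6 & 55.8 & 70.6 & 109.9 & 250.7\\
values of $q$ covered & 42--50 & 49--65 & 56--82 & 71--122 & 110--257
 & 251--1025\\
\bottomrule
\end{tabular}
\caption{Alphabet sizes covered by a uniform choice of $\mu$}
\label{tab:q}
\end{table}

The uniform choice with $Q=49$ misses $q=41$. That case relies on merging
the ten spare points of the projective line into one symbol, and the
resulting gain in rate is very small. The analogous choice does not
satisfy~\eqref{eq:threshold} for $q=40$.

\begin{thebibliography}{99}\small

\bibitem{ABCR} A.~Akhiiarov, P.~Boyvalenkov, D.~Cherkashin, and
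A.~Raigorodskii. Envelopes of upper bounds for nonbinary constant-weight
and constant-composition codes. arXiv:2609.23869, 2026.

\bibitem{ABCR2} A.~Akhiiarov, P.~Boyvalenkov, D.~Cherkashin, and
A.~Raigorodskii. Quantum channel bounds for constant-composition codes.
arXiv:2611.10827, 2026.

\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz. The difference between
consecutive primes, II. \emph{Proc. London Math. Soc.}, 83:532--562, 2001.

\bibitem{CM} Cohen and Manket. Beating the Gilbert--Varshamov bound at
alphabet size 42. 2026. Cited from~\cite{YZ}.

\bibitem{DR} U.~V. Desale and S.~Ramanan. Poincar\'e polynomials of the
variety of stable bundles. \emph{Math. Ann.}, 216:233--244, 1975.

\bibitem{Elkies} N.~D. Elkies. Excellent nonlinear codes from modular
curves. arXiv:math/0104115, 2001.

\bibitem{EZ} T.~Ericson and V.~A. Zinoviev. An improvement of the Gilbert
bound for constant weight codes. \emph{IEEE Trans. Inform. Theory},
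33:721--723, 1987.

\bibitem{GS} A.~Garcia and H.~Stichtenoth. A tower of Artin--Schreier
extensions of function fields attaining the Drinfeld--Vl\u{a}du\c{t}
bound. \emph{Invent. Math.}, 121:211--222, 1995.

\bibitem{HN} G.~Harder and M.~S. Narasimhan. On the cohomology groups of
moduli spaces of vector bundles on curves. \emph{Math. Ann.},
212:215--248, 1975.

\bibitem{Ihara} Y.~Ihara. How many primes decompose completely in an
infinite unramified Galois extension of a global field? \emph{J. Math.
Soc. Japan}, 35:693--709, 1983.

\bibitem{KS} W.~H. Kautz and R.~C. Singleton. Nonrandom binary superimposed
codes. \emph{IEEE Trans. Inform. Theory}, 10:363--377, 1964.

\bibitem{Lenstra} H.~W. Lenstra, Jr. Codes from algebraic number fields. In
\emph{Mathematics and Computer Science II}, CWI Monographs 4, 1986.

\bibitem{LS} M.~Liu and C.~Shangguan. Approximate generalized Steiner
systems and near-optimal constant weight codes. arXiv:2401.00733, 2024.

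\bibitem{OpenAI} OpenAI. \emph{Ten Advances in Mathematics and Theoretical
Computer Science}, Chapter~2, 2026.

\bibitem{Rodl} V.~R\"odl. On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{Salmon} A.~Salmon. The rate of the Delsarte bound for binary codes
and spheres. arXiv:2610.21263, 2026.

\bibitem{Tsfasman} M.~A. Tsfasman. Some remarks on the asymptotic number of
points. In \emph{Coding Theory and Algebraic Geometry}, Lecture Notes in
Math. 1518, pages 178--192, 1992.

\bibitem{TV} M.~A. Tsfasman and S.~G. Vl\u{a}du\c{t}. Infinite global
fields and the generalized Brauer--Siegel theorem. \emph{Mosc. Math. J.},
2:329--402, 2002.

\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and Th.~Zink. Modular
curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert
bound. \emph{Math. Nachr.}, 109:21--28, 1982.

\bibitem{Vladut} S.~G. Vl\u{a}du\c{t}. An exhaustion bound for
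algebro-geometric ``modular'' codes. \emph{Problems Inform. Transmission},
23, 1987.

\bibitem{Xing} C.~Xing. Algebraic-geometry codes with asymptotic parameters
better than the Gilbert--Varshamov and the
Tsfasman--Vl\u{a}du\c{t}--Zink bounds. \emph{IEEE Trans. Inform. Theory},
47:347--352, 2001.

\bibitem{XL} C.~Xing and J.~Ling. A construction of binary constant-weight
codes from algebraic curves over finite fields. \emph{IEEE Trans. Inform.
Theory}, 51:3674--3678, 2005.

\bibitem{YZ} C.~Yuan and R.~Zhu. Constructing binary linear codes beyond
the Gilbert--Varshamov bound in subexponential time. arXiv:2612.33935,
2026.

\bibitem{ZL} V.~A. Zinoviev and S.~N. Litsyn. On codes exceeding the
Gilbert bound. \emph{Problemy Peredachi Informatsii}, 21, 1985.

\end{thebibliography}

\end{document}
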